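# A short proof of the Smith–Zworski theorems on heat traces and resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith and Zworski proved that the heat trace of $-\Delta+V$ detects the Sobolev regularity of a real, bounded, compactly supported potential. They deduced that in odd dimensions every such $V\neq0$ has a resonance. We give a short proof of both results at full strength. One frequency-cutoff estimate, proved by Cauchy–Schwarz, replaces their multilinear Gaussian analysis and the Gagliardo–Nirenberg inequalities. The proof also gives infinitely many resonances, with no regularity assumption, in every dimension $n\equiv1\pmod 4$.

## 1. Results

Throughout, $V\in L^\infty(\mathbb R^n)$ is real and compactly supported, $P_V=-\Delta+V$, and

$$h(t)=(4\pi t)^{n/2}\operatorname{tr}\big(e^{-tP_V}-e^{-tP_0}\big).$$

Asymptotics in $t$ are as $t\to0^+$. For odd $n$, the *resonances* are the poles of the meromorphic continuation to $\mathbb C$ of $(P_V-\lambda^2)^{-1}:L^2_c\to L^2_{\rm loc}$.

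**Theorem A.** *Let $n\ge1$ and $m\ge0$ be integers. The following are equivalent:*

1. *$V\in H^m(\mathbb R^n)$;*
2. *$h(t)=p(t)+o(t^{m+2})$ for some polynomial $p$;*
3. *$h(t)=p(t)+O(t^{m+2})$ for some polynomial $p$.*

*Moreover, $h\in C^\infty([0,\infty))$ if and only if $V\in C_c^\infty(\mathbb R^n)$.*

**Theorem B.** *Let $n$ be odd and $V\ne0$. Then $P_V$ has at least one resonance. It has infinitely many if $n\equiv1\pmod4$, or if $V\in H^{(n-4)/2}(\mathbb R^n)$.*

### Previous results

Theorem A is the main result of Smith and Zworski [SZ]. They also proved the first assertion of Theorem B, and obtained infinitely many resonances for $V\in H^{(n-3)/2}$. Infinitely many resonances were known earlier for $n=1$ [Z1] and for smooth $V$ [Me, SBZ]. Much stronger lower bounds hold for generic potentials [CH, Cu].

Smith [S1] extended the heat trace theorem to Riemannian manifolds, again using Gagliardo–Nirenberg inequalities. His analogue for the wave trace [S2] assumes $\widehat V\in L^1$ when $n\ge4$.

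### What is new

**The proof of Theorem A.** The main work in [SZ] is to expand the Duhamel terms of degree at least three in $V$. That argument diagonalizes multivariable Gaussians, redistributes derivatives among the factors, and applies the Gagliardo–Nirenberg–Moser inequalities. It then bounds remainders by multilinear interpolation and passes to the limit from smooth potentials in each coefficient. Lemma 2 below replaces all of these steps, using only $L^2$ and $L^\infty$ bounds.

**The proof of Theorem B.** In [SZ], the existence of a resonance is reduced to the smooth case through Theorem A. Here the only heat asymptotics it needs are the two terms in (3) below.

**A stronger conclusion.** To my knowledge, the unconditional result for $n=5,9,13,\dots$ and the exponent $(n-4)/2$ are new. I do not know whether the regularity assumption can be dropped for $n=7,11,\dots$.

From [SZ] we keep the Duhamel series, the induction on $m$ through positivity of the quadratic term, and the observation that finitely many resonances add a positive constant to the trace. The low-energy argument in §5 is Christiansen's [Ch]. No result proved in [SZ] is assumed.

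## 2. Rescaling the Duhamel series

Define the correlation functions

$$F_k(y)=\int_{\mathbb R^n}V(x+y_1)\cdots V(x+y_k)\,dx,\qquad y=(y_1,\dots,y_k)\in(\mathbb R^n)^k.$$

The next lemma is the expanded form of the Feynman–Kac formula for the Brownian bridge (compare [vdB]). We prove it directly.

**Lemma 1.** *There are positive measures $\mu_k$ on $(\mathbb R^n)^k$ such that, for $t>0$,*

$$h(t)=\sum_{k\ge1}(-t)^kM_k(\sqrt t),\qquad M_k(\tau)=\int F_k(\tau y)\,d\mu_k(y).\tag{1}$$

*Each $\mu_k$ is absolutely continuous, has mass $1/k!$, and is invariant under the diagonal action of $O(n)$. Its moments satisfy $\int|y_j|^l\,d\mu_k\le C_l/k!$ for all $l\ge0$.*

*Proof.* Let $\Sigma_k=\{r_0,\dots,r_k>0:\sum r_j=1\}$, with the measure $dr=dr_1\cdots dr_k$ of mass $1/k!$. Duhamel's formula gives

$$e^{-tP_V}-e^{-tP_0}=\sum_{k\ge1}(-t)^k\int_{\Sigma_k}T_r\,dr,\qquad T_r=e^{tr_0\Delta}Ve^{tr_1\Delta}\cdots Ve^{tr_k\Delta}.$$

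This series converges in trace norm. Indeed, let $w=(1+|x|)^n$ and $0<s\le t$. The kernels of $Ve^{s\Delta/2}w$ and $w^{-1}e^{s\Delta/2}$ have $L^2$ norm at most $C_ts^{-n/4}$. So $Ve^{s\Delta}$ and its adjoint have trace norm at most $C_t^2s^{-n/2}$. Since some $r_j\ge1/(k+1)$, the trace norm of $T_r$ is at most $C'_t(k+1)^{n/2}\|V\|_\infty^{k-1}$.

The operator $T_r$ is the product of the Hilbert–Schmidt operators $e^{tr_0\Delta}\mathbf 1_{\operatorname{supp}V}$ and $Ve^{tr_1\Delta}\cdots Ve^{tr_k\Delta}$. Its trace is therefore the integral of its kernel over the diagonal. Let $g_s(x)=(4\pi s)^{-n/2}e^{-|x|^2/4s}$. Call the diagonal variable $x$, and write the argument of the $j$th factor $V$ as $x+\sqrt t\,y_j$. With $y_0=y_{k+1}=0$, we get

$$\operatorname{tr}T_r=t^{-n/2}\int F_k(\sqrt t\,y)\prod_{j=0}^kg_{r_j}(y_{j+1}-y_j)\,dy.$$

This proves (1), with the $O(n)$-invariant measure

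$$d\mu_k(y)=(4\pi)^{n/2}\Big(\int_{\Sigma_k}\prod_{j=0}^kg_{r_j}(y_{j+1}-y_j)\,dr\Big)dy.$$

For fixed $r$, integrate out every variable except $y_j$. By the semigroup property, this leaves $(4\pi)^{n/2}g_a(y_j)g_{1-a}(y_j)=g_{a(1-a)}(y_j)$, where $a=r_0+\dots+r_{j-1}$. This gives the mass and the moment bounds. ∎

Each $M_k$ is even, and $|M_k|\le\|V\|_1\|V\|_\infty^{k-1}/k!$. Hence, for every $K$,

$$h(t)=\sum_{k=1}^K(-t)^kM_k(\sqrt t)+O(t^{K+1}).\tag{2}$$

The function $F_1$ is constant, and $F_2$ is bounded and continuous because $V\in L^2$. Therefore

$$h(t)=-t\int V+\frac{t^2}2\int V^2+o(t^2).\tag{3}$$

## 3. Correlations are twice as smooth as the potential

Write $C_b^l$ for the space of functions with bounded continuous derivatives up to order $l$.

**Lemma 2.** *Let $m\ge0$ and $k\ge2$ be integers. If $V\in H^m$, then $F_k\in C_b^{2m}$.*

The idea, familiar from Littlewood–Paley theory, is that a high frequency in one factor contributes only if another factor also has a high frequency. A frequency cutoff therefore changes $F_k$ by the *square* of an $L^2$ error. Bernstein's classical argument turns this rate of approximation into smoothness.

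*Proof.* Fix a Schwartz function $\psi$ with $0\le\widehat\psi\le1$, $\widehat\psi=1$ for $|\xi|\le1$, and $\widehat\psi=0$ for $|\xi|\ge2$. Put

$$\psi_R=R^n\psi(R\,\cdot),\qquad V_R=\psi_R*V,\qquad E(R)=(2\pi)^{-n}\int_{|\xi|>R}|\widehat V|^2\,d\xi.$$

Then $\|V_R\|_\infty\le C$ and $\|V-V_R\|_2\le E(R)^{1/2}$. Here and below, $C$ is independent of $R$ and $y$. Let $F^R$ be $F_k$ with $V$ replaced by $V_R$, and let $\rho=R/(2k)$. We claim that

$$\|F_k-F^R\|_\infty\le C\,E(\rho).\tag{4}$$

By telescoping, $F_k(y)-F^R(y)$ is a sum of $k$ integrals

$$\int(V-V_R)(x+y_j)\prod_{i\ne j}W_i(x+y_i)\,dx,\qquad W_i\in\{V,V_R\}.$$

The Fourier transform of the first factor vanishes on $|\xi|\le R$. That of $\prod_{i\ne j}V_\rho(\cdot+y_i)$ is supported in $|\xi|\le2(k-1)\rho<R$. So the integral equals

$$\int(V-V_R)(x+y_j)\Big[\prod_{i\ne j}W_i(x+y_i)-\prod_{i\ne j}V_\rho(x+y_i)\Big]dx.$$

All factors are uniformly bounded, and $\|W_i-V_\rho\|_2\le2E(\rho)^{1/2}$. Hence the bracket has $L^2$ norm at most $CE(\rho)^{1/2}$, and Cauchy–Schwarz gives (4).

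Put $D_R=F^{2R}-F^R$. By (4),

$$F_k=F^1+\sum_{R=1,2,4,\dots}D_R$$

with uniform convergence. Every term is smooth with bounded derivatives, so the case $m=0$ follows.

Convolution with $\psi_{4R}$ fixes $V_R$ and $V_{2R}$, so $D_R=D_R*(\psi_{4R}\otimes\dots\otimes\psi_{4R})$. Differentiating the kernel gives $\|D_R\|_{C_b^{2m}}\le CR^{2m}\|D_R\|_\infty$. For $m\ge1$, summing over $R=1,2,4,\dots$ and using (4),

$$\sum_R\|D_R\|_{C_b^{2m}}\le C\int|\widehat V(\xi)|^2\sum_{R<2k|\xi|}R^{2m}\,d\xi\le C\int|\xi|^{2m}|\widehat V|^2\,d\xi<\infty.$$

Thus the series converges in $C_b^{2m}$. ∎

## 4. Proof of Theorem A

Once $V\in H^{m-1}$, the only obstruction to the next term of the expansion has a definite sign.

**Lemma 3.** *Let $m\ge1$ be an integer and $V\in H^{m-1}$. There are a polynomial $p$ and a function $Q\ge0$ such that*

$$h(t)=p(t)+(-1)^mt^2Q(t)+o(t^{m+2}).\tag{5}$$

*Furthermore:*

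*(a) If $V\in H^s$ with $m-1\le s<m$, then $Q(t)=o(t^s)$. In particular, $t^2Q(t)=o(t^{m+1})$.*

*(b) The limit of $t^{-m}Q(t)$ exists in $[0,\infty]$. It is finite if and only if $V\in H^m$.*

*Proof.* Let $k\ge3$. By Lemma 2 and the moment bounds, $M_k$ is an even function in $C^{2m-2}(\mathbb R)$. By Taylor's theorem, $t^kM_k(\sqrt t)$ is a polynomial plus $o(t^{k+m-1})$, and $k+m-1\ge m+2$. Since $M_1$ is constant, (2) with $K=m+2$ gives

$$h(t)=\text{polynomial}+t^2M_2(\sqrt t)+o(t^{m+2}).$$

As $V$ is real, Plancherel's theorem gives $F_2(y)=(2\pi)^{-n}\int\cos(\xi\cdot(y_1-y_2))\,|\widehat V|^2d\xi$. Thus

$$M_2(\tau)=\int_{\mathbb R}\cos(\tau z)\,d\nu(z),$$

where $\nu\geq 0$ is the image of $(2\pi)^{-n}|\widehat V|^2d\xi\,d\mu_2(y)$ under $z=\xi\cdot(y_1-y_2)$. By $O(n)$-invariance,

$$\int|z|^{2s}d\nu=a_s\int|\xi|^{2s}|\widehat V|^2d\xi,\qquad 0<a_s<\infty\quad(s\ge0).$$

So this moment is finite exactly when $V\in H^s$.

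What remains is the classical moment criterion for characteristic functions. Let

$$\gamma_m(x)=(-1)^m\Big(\cos x-\sum_{j=0}^{m-1}\frac{(-1)^jx^{2j}}{(2j)!}\Big),\qquad Q(t)=\int\gamma_m(\sqrt t\,z)\,d\nu(z).$$

Then (5) holds. We have $\gamma_1=1-\cos x$, and $\gamma_{m+1}$ is obtained by integrating $\gamma_m$ twice from $0$. Hence

$$0\le\gamma_m(x)\le\min\Big\{2x^{2m-2},\frac{x^{2m}}{(2m)!}\Big\},\qquad\lim_{x\to0}\frac{\gamma_m(x)}{x^{2m}}=\frac1{(2m)!}.$$

In particular $Q\ge0$. For $m-1\le s<m$, the function $\gamma_m(x)/|x|^{2s}$ is bounded and tends to $0$ as $x\to0$. Dominated convergence gives (a). Fatou's lemma and the upper bound on $\gamma_m$ give $t^{-m}Q(t)\to\frac1{(2m)!}\int z^{2m}d\nu$, which is (b). ∎

*Proof of Theorem A.* We use induction on $m$. For $m=0$ all three statements hold, by (3). Let $m\ge1$. Statement 1 implies 2 by (5) and (b), and 2 implies 3 trivially.

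Assume 3. By induction $V\in H^{m-1}$, so (5) applies. It shows that $t^2Q(t)$ is a polynomial of degree at most $m+1$ plus $O(t^{m+2})$. By (a), that polynomial is zero. Hence $Q(t)=O(t^m)$, and (b) gives $V\in H^m$.

If $h\in C^\infty([0,\infty))$, then 3 holds for every $m$, and $V$ is smooth by Sobolev embedding. Conversely, let $V\in C_c^\infty$. Differentiating under the integrals gives $\|M_k\|_{C_b^l}\le C_l^k/k!$ for every $l$. By (1), $h(\tau^2)$ is a smooth even function of $\tau\in\mathbb R$, and hence a smooth function of $\tau^2\in[0,\infty)$. ∎

## 5. Proof of Theorem B

### Standard facts

We use the same textbook scattering theory as [SZ]. It can be found in [DZ, Chapter 3] for odd $n\ge3$ and in [DZ, Chapter 2] for $n=1$.

List the nonzero resonances $\lambda_j$ with multiplicity. None is real, and they are symmetric under $\lambda\mapsto-\bar\lambda$. Those with $\operatorname{Im}\lambda_j>0$ correspond, with multiplicity, to the negative eigenvalues $\lambda_j^2$ of $P_V$.

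Let $m_0=\dim\ker P_V+\frac12\widetilde m$, where $\widetilde m\in\{0,1\}$ counts zero-energy resonant states modulo $L^2$. Then $m_0>0$ exactly when $0$ is a resonance. Let $S(\lambda)$ be the scattering matrix and $\sigma=\det S$.

**(S1) Birman–Krein formula** [DZ, Theorem 3.51]. For $n\ge3$,

$$(4\pi t)^{-n/2}h(t)=\frac1{2\pi i}\int_0^\infty e^{-t\lambda^2}\frac{\sigma'(\lambda)}{\sigma(\lambda)}\,d\lambda+\sum_{\operatorname{Im}\lambda_j>0}e^{-t\lambda_j^2}+m_0.$$

For $n=1$, replace $m_0$ by $m_0-\frac12$.

**(S2) Hadamard factorization** ([Z2]; [DZ, Theorem 3.54]). If there are only $N<\infty$ nonzero resonances, then

$$\sigma(\lambda)=\pm e^{\phi(\lambda)}\prod_{j=1}^N\frac{\lambda_j+\lambda}{\lambda_j-\lambda},$$

where $\phi$ is an odd polynomial of degree at most $n$.

**(S3) Low energy** [DZ, §3.7]. For $n\ge3$, $S(\lambda)=I+\lambda^{n-2}A(\lambda)$, where $A$ is trace class valued and holomorphic away from the resonances.

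### The proof

Suppose that $V\ne0$ has finitely many resonances. By (S2),

$$\frac{\sigma'}{\sigma}=\phi'+\sum_{j=1}^N\frac{2\lambda_j}{\lambda_j^2-\lambda^2}.$$

Insert this in (S1). By scaling, a term $\lambda^{n-2l}$ of $\phi$ contributes a multiple of $t^l$ to $h$. So $\phi$ contributes a polynomial $q(t)$. By residues,

$$\frac1{2\pi i}\int_0^\infty\frac{2\lambda_j\,d\lambda}{\lambda_j^2-\lambda^2}=-\frac12\operatorname{sgn}\operatorname{Im}\lambda_j.$$

Including the eigenvalue terms, the contribution of each $\lambda_j$ to the right side of (S1) therefore tends to $\frac12$. For $n\ge3$ we obtain

$$h(t)=q(t)+(\beta+o(1))(4\pi t)^{n/2},\qquad\beta=\tfrac12N+m_0.\tag{6}$$

**At least one resonance, $n\ge3$.** If there are none, then $h=q$ exactly. By (S3), $\phi(\lambda)=O(\lambda^{n-2})$ at $0$, so $q$ has degree at most one. Then (3) gives $\int V^2=0$, a contradiction. Hence there is a resonance, and $\beta>0$.

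**Infinitely many, $n\ge3$.** For $n=3$, (6) now contradicts (3).

Otherwise write $n=2m+3$ with $m\ge1$. By (6) and Theorem A, $V\in H^{m-1}$. Comparing (5) with (6), $(-1)^mt^2Q(t)$ is a polynomial of degree at most $m+1$ plus $(\beta+o(1))(4\pi t)^{m+3/2}$. That polynomial is zero by Lemma 3(a). Thus

$$(-1)^m\,\frac{Q(t)}{t^{m-1/2}}\longrightarrow(4\pi)^{n/2}\beta>0.$$

If $n\equiv1\pmod4$, then $m$ is odd, and this contradicts $Q\ge0$. If $V\in H^{(n-4)/2}=H^{m-1/2}$, it contradicts Lemma 3(a).

**The case $n=1$.** Here $q$ is constant, and (6) holds with $\beta-\frac12$ in place of $\beta$. Since $h=O(t)$, we get $q=0$ and $\beta=\frac12$. So there is exactly one resonance, and by symmetry it is $i\kappa$ with $\kappa\in\mathbb R$. Recall that

$$\frac2\pi\int_0^\infty\frac{a\,e^{-t\lambda^2}}{a^2+\lambda^2}\,d\lambda=e^{a^2t}\operatorname{erfc}(a\sqrt t)\qquad(a>0).$$

For either sign of $\kappa$, and also for $\kappa=0$, (S1) becomes

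$$h(t)=\sqrt{\pi t}\,\big(e^{\kappa^2t}\operatorname{erfc}(-\kappa\sqrt t)-1\big)=2\kappa t+\sqrt\pi\,\kappa^2t^{3/2}+O(t^2).$$

By (3), $\kappa=0$. Then $h\equiv0$, and (3) gives $V=0$, a contradiction. ∎
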